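\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Le}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rk}{Remark}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\WW}{\mathbf{W}_{\rho}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newenvironment{prooft}[1]{\vskip 2mm\noindent{\bf Proof of #1.}}{\hfill$\square$\vskip 2mm}

\begin{document}
\title{\textbf{Extremes of stationary tessellations without a local condition: sharp rates at every threshold}}
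\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the cells of a stationary tessellation of $\RR^d$, in a window of volume $\rho$, for which a characteristic $f$ exceeds a threshold. Let $p$ be the probability that the typical cell does so. Chenavier proved a Poisson approximation for their number under three assumptions: finite-range dependence, a local condition that forbids clusters, and convergence of $\rho p$. We remove the last two and approximate the whole collection of exceeding cells, in total variation, by a compound Poisson process. For Poisson-Voronoi and Poisson-Delaunay tessellations the error is at most $c_d\,p\log(e/p)\min(1,\rho p)$, for every measurable $f$, every threshold and every cubic window. In the Voronoi case we prove a matching lower bound, valid against all compound Poisson laws. The upper bound comes from a general result: a sum of rare local statistics of an i.i.d.\ field is close to a compound Poisson law, uniformly in the number of terms and with no assumption on the clusters. The proofs combine an $L^2$ form of Stein's method with the Lov\'asz local lemma.
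\end{abstract}

\section{Introduction}

Throughout, $\mm$ is a stationary random tessellation of $\RR^d$ with intensity $1$. Each cell $C$ carries a nucleus $z(C)$, chosen covariantly under translations, and $\mathcal C$ is the typical cell; see \cite{SW} for these notions. Fix a threshold $v$ and a measurable real function $f$ of the centred cell $C-z(C)$, written $f(C)$ for short. A cell with $f(C)>v$ is an \emph{exceedance}, and we put
\[p=\PP(f(\mathcal C)>v).\]
The window is $\WW=\rho^{1/d}W$, where $W$ is a Borel subset of $[0,1)^d$. We record the exceedances with and without their positions:
\[\Phi_\rho=\sum_{z(C)\in\WW,\ f(C)>v}\delta_{(z(C),\,C-z(C))},\qquad S_\rho=\sum_{z(C)\in\WW,\ f(C)>v}\delta_{C-z(C)}.\]
Let $M^{(r)}$ be the $r$-th largest value of $f$ over the cells with nucleus in $\WW$. For $u\ge v$, we have $M^{(r)}\le u$ if and only if $S_\rho(\{f>u\})\le r-1$. An approximation of $S_\rho$ in total variation therefore gives the joint law of all the order statistics above $v$.

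The main theorem of Chenavier \cite[Theorem 1]{Ch} treats the case where the mean number of exceedances tends to a finite limit $\tau$. The window is cut into $N$ sub-cubes, which are assumed to be $R$-dependent conditionally on an event $A$. For fixed $r$, the theorem compares $\PP(M^{(r)}\le v)$ with a Poisson probability, with error
\begin{equation}\label{old}
O\big(N^{-1}+\PP(A^c)+G_1+G_2\big).
\end{equation}
Here $G_1$ is the distance from the mean to $\tau$, and $G_2$ is $N$ times the expected number of pairs of exceedances in a block of $(2R+1)^d$ sub-cubes. The local condition $G_2\to0$ needs a separate geometric argument for each $f$, and it fails when exceedances come in clusters.

For Poisson input, Otto \cite{O} and Bobrowski, Schulte and Yogeshwaran \cite{BSY} obtained Poisson process approximations in strong metrics; these again need clusters to be absent. Chenavier and Robert \cite{CR} studied compound Poisson limits for the Poisson-Voronoi tessellation, without rates and under a condition on $f$. The closest work to ours is that of Chenavier and Otto \cite{CO}, which gives rates for compound Poisson approximation of stabilizing statistics of $\beta$-mixing processes. Their class of inputs is not contained in ours. Their bounds are in the weaker Wasserstein distance $d_2$ and carry a factor that is exponential in the mean number of exceedances.

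Letting that mean grow is a known difficulty, even for integer-valued sums. If the terms are i.i.d.\ and non-zero with probability $q$, the sum is within $q$ of a compound Poisson law in total variation, whatever the number of terms; see \cite{Mi} and the survey \cite{CN}. For dependent terms, Stein's method gives factors that are in general exponential in the mean \cite{BCL}. To our knowledge, all the known improvements restrict the cluster size distribution. They require monotonicity \cite{BCL}, closeness to the Poisson case \cite{BX}, aperiodicity and moments \cite{BU}, or smoothness of the approximating law \cite{BV}; see also \cite{Da}. Theorem \ref{Th2} below needs none of these.

\paragraph{Preliminaries.}
Let $\nu$ be a finite measure on a space of finite counting measures. We write $\CP(\nu)$ for the law of the sum of the atoms of a Poisson process with intensity $\nu$. Thus $\nu$ is the intensity of the clusters.

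Cut $[0,\rho^{1/d})^d$ into $N=n^d$ equal half-open sub-cubes, indexed by $\Lambda=\{0,\dots,n-1\}^d$, and extend this grid to the whole space. On $\ZZ^d$ we use the supremum distance, and $J^{(r)}$ is the set of sites within distance $r$ of $J$. A set is \emph{$L$-connected} if any two of its sites are joined by a path in it with steps of length at most $L$. For $i\in\ZZ^d$, let
\[X_i=\sum_{z(C)\in\text{ sub-cube }i,\ f(C)>v}\delta_{C-z(C)},\qquad q=\PP(X_0\neq0)\le\frac{\rho p}{N}.\]
The field $(X_i)$ is stationary, and $S_\rho=\sum_{i\in\Lambda}X_i$ when $W=[0,1)^d$. The following is the global condition of \cite{Ch}, stated for the exceedances rather than for their maxima (see Remark \ref{Rkold}).

\medskip
\textsc{Condition 1}: \textit{there are an integer $R\ge1$ and an event $A$ with $\PP(A)\ge1/2$ such that, conditionally on $A$, the restrictions of $\Phi_\rho$ to two sets of sub-cubes at distance greater than $R$ are independent.}
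\medskip

Call a sub-cube \emph{occupied} if it contains the nucleus of an atom of $\Phi_\rho$. For an integer $k\ge2$, let $L=2kR(2R+1)^d$. A \emph{cluster} is the restriction of $\Phi_\rho$ to an $L$-connected component of the set of occupied sub-cubes. We set
\[\tilde\nu_k(\cdot)=\EE\big[\,\#\{\text{clusters belonging to }\cdot\,\}\mid A\,\big],\]
and we let $\nu_k$ be the image of $\tilde\nu_k$ when the positions are forgotten.

\paragraph{Order statistics and point process of exceedances.}
Our first result has no local condition and no assumption on the mean.

\begin{Th}\label{Th1}
Assume Condition 1. There is $c=c(d,R)$ such that the following holds for every $k\ge2$.
\begin{enumerate}
\item[(i)] $\dtv(\Phi_\rho,\CP(\tilde\nu_k))\le k^c\,Nq^2+\PP(A^c)$.
\item[(ii)] If $W=[0,1)^d$ and $N(2q)^{k-1}\le1$, then $\dtv(S_\rho,\CP(\nu_k))\le k^c\,q+\PP(A^c)$.
\end{enumerate}
\end{Th}

Taking $k=2$ in (i) and using $q\le\rho p/N$ gives the following.

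\begin{Cor}\label{Cor1}
Assume that Condition 1 holds with a fixed $R$ and that $\rho p$ is bounded. Let $Z_1,Z_2,\dots$ be independent Poisson variables, the mean of $Z_j$ being the $\nu_2$-mass of the clusters with $j$ cells. Then
\[\sup_{r\ge1}\Big|\PP(M^{(r)}\le v)-\PP\Big(\sum_{j\ge1}jZ_j\le r-1\Big)\Big|=O\big(N^{-1}+\PP(A^c)\big).\]
\end{Cor}

So $G_1$ and $G_2$ disappear from \eqref{old}. Part (i) is in the spirit of the declumping method of \cite{AGG}. The main point is (ii), which allows the number of exceedances to be large. If $2q\le N^{-\varepsilon}$, then $k$ can be chosen depending only on $\varepsilon$, and the error is $O(q\min(1,Nq))+\PP(A^c)$. For any $q\le1/4$ one can choose $k\le3+\log_2N$, at the cost of a power of $\log N$.

\paragraph{Every threshold.}
This logarithmic loss disappears when the tessellation is built from independent variables. Moreover, the exceptional event is no longer needed, because large defects may be treated as additional rare events.

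\medskip
\textsc{Condition (I)}: \textit{there are i.i.d.\ random elements $(\omega_i)_{i\in\ZZ^d}$, an integer $R\ge1$, a measurable set $B$ and deterministic measurable maps $\phi_K$ with the following property. Call $i$ \emph{marked} if $(\omega_{i+j})_{|j|\le R}\in B$. Almost surely, $X_i=0$ if $i$ is not marked. If $i$ is marked and its $1$-connected component of marked sites is a finite set $i+K$, then $X_i=\phi_K\big((\omega_{i+j})_{j\in K^{(R)}}\big)$.}
\medskip

We write $q_B$ for the probability that a given site is marked. If $X_i$ is a fixed function of $(\omega_{i+j})_{|j|\le R}$, then Condition (I) holds with $q_B=q$.

\begin{Th}\label{Th2}
Let $(X_i)_{i\in\ZZ^d}$ be any field of finite counting measures satisfying Condition (I), and let $\Lambda\subset\ZZ^d$ be any finite set. There is a finite measure $\nu$ such that $\CP(\nu)$ has the same intensity measure as $\sum_{i\in\Lambda}X_i$ and
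\[\dtv\Big(\sum_{i\in\Lambda}X_i,\ \CP(\nu)\Big)\le c\,q_B\min(1,|\Lambda|q_B),\]
where $c$ depends only on $d$ and $R$.
\end{Th}

Sums of non-negative integer variables are a special case. The measure $\nu$ cannot in general be obtained by linking the non-zero terms at a fixed distance. For instance, let $d=1$ and let $X_i$ record whether a run of ones of a Bernoulli sequence begins or ends at $i$. The two counts differ by at most one. But a fixed linking distance separates the two ends of long runs, and in the resulting compound Poisson law the difference has fluctuations of order $|\Lambda|^{1/2}$. Our clusters are defined from the underlying variables $\omega_i$ instead.

For the two classical models we obtain the exact order of the error.

\begin{Th}\label{Th3}
Let $d\ge1$ and $W=[0,1)^d$. The positive constants $c,c',p_0$ below depend only on $d$.
\begin{enumerate}
\item[(i)] Let $\mm$ be the Poisson-Voronoi or the Poisson-Delaunay tessellation. For every measurable $f$, every $v$ with $p>0$ and every $\rho>0$, there is $\nu$ such that $\CP(\nu)$ has the same intensity measure as $S_\rho$ and
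\[\dtv(S_\rho,\CP(\nu))\le c\,p\log(e/p)\min(1,\rho p).\]
\item[(ii)] For the Poisson-Voronoi tessellation there is a function $f$ such that, for every $p\in(0,p_0]$, a suitable threshold has exceedance probability $p$ and satisfies, for every $\rho\ge\log(1/p)$,
\[\inf_\nu\dtv(S_\rho,\CP(\nu))\ge c'\,p\log(e/p)\min(1,\rho p).\]
\end{enumerate}
\end{Th}

In the regime $p\asymp1/\rho$ of \cite{Ch}, the rate is thus $\log\rho/\rho$ for all characteristics at once, and it cannot be improved. Part (ii) also shows that the order of the bound in Theorem \ref{Th2} is optimal. We do not know whether the factor $k^c$ in Theorem \ref{Th1}(ii) can be removed under Condition 1 alone. This matters only when $q$ decays more slowly than every power of $N$.

Section \ref{sec2} contains a general inequality for Poisson approximation, followed by the proofs of Theorems \ref{Th1} and \ref{Th2}. Theorem \ref{Th3} is proved in Section \ref{sec3}. From now on, the value of $c>0$ may change at each occurrence. It depends only on $d$ and $R$.

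\section{Proofs of Theorems \ref{Th1} and \ref{Th2}}\label{sec2}

Both proofs have the same plan. We encode the clusters as a point process and compute the rate at which a cluster can be inserted at a given place. Once positions are forgotten, this rate is averaged over the window, and the average is concentrated.

For a finite $\gamma\subset\ZZ^d$, let $\alpha(\gamma)$ be its lexicographically smallest site. We use the standard fact that at most $(e(2L+1)^d)^j$ sets of size $j$ are $L$-connected and contain a given site.

\subsection{An $L^2$ inequality for Poisson approximation}

We write $\Pi_\lambda$ for a Poisson process with intensity measure $\lambda$.

\begin{Prop}\label{Stein}
Let $\xi$ be a point process with finite intensity measure $\lambda$. Let $\varrho(a)\ge0$ be a jointly measurable random function on the same probability space, with $\EE\int\varrho\,d\lambda<\infty$. Assume that, for every measurable $F$ with $|F|\le1$,
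\begin{equation}\label{GNZ}
\Big|\EE\int F(a,\xi-\delta_a)\,\xi(da)-\EE\int F(a,\xi)\varrho(a)\,\lambda(da)\Big|\le\varepsilon.
\end{equation}
Then
\[\dtv(\xi,\Pi_\lambda)\le\varepsilon+\min\big\{\EE\|\varrho-1\|_{L^1(\lambda)},\ \EE\|\varrho-1\|_{L^2(\lambda)}\big\}.\]
\end{Prop}

The proof follows the generator approach of Barbour and Brown \cite{BB}. For $\varepsilon=0$ the $L^1$ bound is known \cite{SS,DV}, and a closely related $L^2$ bound follows from Wu's logarithmic Sobolev inequality \cite{Wu}. Averaging a score function in $L^2$ is also the idea behind \cite{KHJ}.

\begin{prooft}{Proposition \ref{Stein}}
Let $h$ be the indicator of a measurable set of configurations. For a configuration $\chi$, let $\chi_t$ be obtained by deleting each atom independently with probability $t$. With $\Pi_{t\lambda}$ independent of everything else, set
\[\psi(t)=\EE h(\xi_t+\Pi_{t\lambda}),\qquad F_t(a,\chi)=\EE\big[h(\chi_t+\Pi_{t\lambda}+\delta_a)-h(\chi_t+\Pi_{t\lambda})\big].\]
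Then $\psi(0)=\EE h(\xi)$, $\psi(1)=\EE h(\Pi_\lambda)$ and $|F_t|\le1$. Differentiating with respect to the Poisson intensity and to the deletion probability of each atom gives
\[\psi'(t)=\EE\int F_t(a,\xi)\,\lambda(da)-\EE\int F_t(a,\xi-\delta_a)\,\xi(da).\]
By \eqref{GNZ}, $|\psi'(t)|\le\varepsilon+\EE\big|\int F_t(a,\xi)(\varrho(a)-1)\lambda(da)\big|$. This proves the $L^1$ bound.

For $u\in L^2(\lambda)$, the Mecke formula and the Cauchy-Schwarz inequality give
\[t\int u(a)F_t(a,\chi)\,\lambda(da)=\EE\,\Cov\Big(h(\chi_t+\Pi_{t\lambda}),\int u\,d\Pi_{t\lambda}\ \Big|\ \chi_t\Big)\le\tfrac12\sqrt t\,\|u\|_{L^2(\lambda)}.\]
Hence $\|F_t(\cdot,\chi)\|_{L^2(\lambda)}\le1/(2\sqrt t)$ for every $\chi$. The right-hand side has integral $1$ over $[0,1]$, and the $L^2$ bound follows.
\end{prooft}

\subsection{Finite-range dependence and proof of Theorem \ref{Th1}}

Let $\QQ=\PP(\cdot\mid A)$. Since $\dtv(\PP,\QQ)\le\PP(A^c)$, it is enough to prove both bounds under $\QQ$, without their last term. In this subsection, expectations and variances are taken under $\QQ$. Put
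\[\bar q=2q,\qquad \theta=\bar q^{\,1/(2R+1)^d},\qquad s=2k(2R+1)^d,\qquad V=s(2L+1)^d,\]
so that $L=sR$ and $\theta^{s/2}=\bar q^{\,k}$. We may assume that
\begin{equation}\label{small}
10V\sqrt\theta\le1.
\end{equation}
Indeed, otherwise $q\ge k^{-c}$, and both bounds are trivial for a large enough exponent.

Let $Y_i$ be the restriction of $\Phi_\rho$ to the sub-cube $i$, let $I_i=\ind_{Y_i\neq0}$, and let $I_J=\prod_{i\in J}I_i$. We have $\QQ\le2\PP$. Moreover, any set $J$ contains at least $|J|/(2R+1)^d$ sites at mutual distances greater than $R$. Therefore
\begin{equation}\label{IJ}
\QQ(I_J=1)\le\theta^{|J|}.
\end{equation}

Below, $\gamma$ ranges over the non-empty $L$-connected subsets of $\Lambda$. We call $\gamma$ \emph{small} if $|\gamma|\le s$. Since $eV\theta\le\sqrt\theta/3$ by \eqref{small},
\begin{equation}\label{sums}
\sum_\gamma\theta^{|\gamma|}\le N,\qquad\sum_{|\gamma|>s}\theta^{|\gamma|}\le N\bar q^{\,k}.
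\end{equation}
Let $\cE_\gamma$ be the event that the occupied sites of $\gamma^{(L)}\cap\Lambda$ are exactly those of $\gamma$. Let $\cV_\gamma$ be the event that no site of $\gamma^{(L)}\cap\Lambda$ is occupied. For small $\gamma$ we have $\QQ(\cV_\gamma^c)\le V\bar q\le1/10$. So the variable $r_\gamma=\ind_{\cV_\gamma}/\QQ(\cV_\gamma)$ satisfies
\begin{equation}\label{rg}
\EE r_\gamma=1,\qquad\EE|r_\gamma-1|\le2V\bar q,\qquad\Var r_\gamma\le2V\bar q.
\end{equation}
The next lemma says that a cluster is almost independent of what lies beyond the empty region around it.

\begin{Le}\label{switch}
Let $\gamma$ be small, $O=\Lambda\setminus\gamma^{(L)}$ and $w_\gamma=\QQ(\cE_\gamma,\,Y_\gamma\in\cdot)$. For every measurable $G$ with $|G|\le1$,
\[\Big|\EE\big[\ind_{\cE_\gamma}G(Y_\gamma,Y_O)\big]-\int\EE\big[r_\gamma G(y,Y_O)\big]\,w_\gamma(dy)\Big|\le4\theta^{|\gamma|}\bar q^{\,k}.\]
\end{Le}

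\begin{prooft}{Theorem \ref{Th1}}
(i) Let $\xi=\sum_\gamma\ind_{\cE_\gamma}\delta_{(\gamma,Y_\gamma)}$. Its intensity $\lambda$ has mass at most $N\bar q$. Set $\varrho(\gamma,y)=r_\gamma$ if $\gamma$ is small, and $\varrho(\gamma,y)=1$ otherwise.

The process formed by the clusters of $Y_O$ equals $\xi-\delta_{(\gamma,Y_\gamma)}$ on $\cE_\gamma$, and it equals $\xi$ on $\cV_\gamma$. We apply Lemma \ref{switch} to each small $\gamma$. For each of the other sets, the two terms in \eqref{GNZ} are bounded by $\theta^{|\gamma|}$ thanks to \eqref{IJ}. By \eqref{sums}, inequality \eqref{GNZ} holds with $\varepsilon=6N\bar q^{\,k}$. By \eqref{rg}, $\EE\|\varrho-1\|_{L^1(\lambda)}\le2VN\bar q^{\,2}$.

Adding up the clusters maps $\xi$ to $\Phi_\rho$ and the law of $\Pi_\lambda$ to $\CP(\tilde\nu_k)$. Since $V\le k^c$, Proposition \ref{Stein} gives (i).

(ii) Let $T_0=\{0\}^{(sL)}$. With $\alpha=\alpha(\gamma)$, define the \emph{class} of $\gamma$ as
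\[\mathfrak c=\big(\gamma-\alpha,\ (\Lambda-\alpha)\cap T_0\big).\]
We now let $\xi$ have an atom at $(\mathfrak c,(X_{\alpha+j})_{j\in\gamma-\alpha})$ for each $\gamma$ such that $\cE_\gamma$ occurs. This process still determines $S_\rho$.

If $\gamma$ is small, then $\gamma^{(L)}\subset\alpha+T_0$. By stationarity under $\PP$, the measure
\[\mu_{\mathfrak c}=\PP\big(\cE_\gamma,\ (X_{\alpha+j})_{j\in\gamma-\alpha}\in\cdot\big)\]
therefore depends only on the class. Since $\Lambda$ is a cube, $(\Lambda-\alpha)\cap T_0$ takes at most $|T_0|$ values. For fixed $\alpha$, the events $\cE_\gamma$ are disjoint and contained in $\{X_\alpha\ne0\}$. Hence the total mass of the measures $\mu_{\mathfrak c}$, over the classes of small sets, is at most $|T_0|q$.

The measure defined like $\mu_{\mathfrak c}$, but with $\QQ$ in place of $\PP$, has a density $h_\gamma\le2$ with respect to $\mu_{\mathfrak c}$. On a class of small sets, the intensity of $\xi$ is thus $\lambda=(\sum_{\gamma\in\mathfrak c}h_\gamma)\mu_{\mathfrak c}$, and we set
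\[\varrho(\mathfrak c,y)=\frac{\sum_{\gamma\in\mathfrak c}h_\gamma(y)\,r_\gamma}{\sum_{\gamma\in\mathfrak c}h_\gamma(y)}.\]
On the other classes we set $\varrho=1$. Exactly as in (i), inequality \eqref{GNZ} holds with $\varepsilon=6N\bar q^{\,k}\le12q$.

By Condition 1, each $r_\gamma$ is correlated with at most $D=(4sL+2R+1)^d$ variables $r_{\gamma'}$ of its class. By \eqref{rg},
\[\Var\sum_{\gamma\in\mathfrak c}h_\gamma(y)r_\gamma\le D\sum_{\gamma\in\mathfrak c}h_\gamma(y)^2\Var r_\gamma\le4DV\bar q\sum_{\gamma\in\mathfrak c}h_\gamma(y).\]
It follows that $\EE\|\varrho-1\|^2_{L^2(\lambda)}\le4DV\bar q\,|T_0|q\le k^cq^2$. Proposition \ref{Stein} gives (ii).
\end{prooft}

It remains to prove the lemma. We use a cancellation between two independent copies, a device familiar from cluster expansions.

\begin{prooft}{Lemma \ref{switch}}
Let $Y'$ be an independent copy of $Y$ under $\QQ$, with indicators $I'$. After multiplication by $\QQ(\cV_\gamma)\ge1/2$, the two terms to be compared become
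\[\EE\big[\ind_{\cE_\gamma}(Y)\ind_{\cV_\gamma}(Y')G(Y_\gamma,Y_O)\big]\quad\text{and}\quad\EE\big[\ind_{\cV_\gamma}(Y)\ind_{\cE_\gamma}(Y')G(Y'_\gamma,Y_O)\big].\]
Let $H=(\gamma^{(L)}\cap\Lambda)\setminus\gamma$ and $\bar I_\gamma=\prod_{i\in\gamma}(1-I_i)$. Both expectations contain the factor $\prod_{j\in H}(1-I_j)(1-I'_j)$. Expanding it turns them into the sums over $J,J'\subset H$ of $(-1)^{|J|+|J'|}$ times, respectively,
\[T_1(J,J')=\EE\big[I_\gamma\bar I'_\gamma I_JI'_{J'}G(Y_\gamma,Y_O)\big],\qquad T_2(J,J')=\EE\big[\bar I_\gamma I'_\gamma I_JI'_{J'}G(Y'_\gamma,Y_O)\big].\]
Let $Z$ be the union of the $R$-connected components of $\gamma\cup J\cup J'\cup O$ that meet $\gamma$, and let $Z'$ be the union of the other components.

Suppose first that $Z\cap O=\varnothing$. By Condition 1, the families $Y_Z,Y_{Z'},Y'_Z,Y'_{Z'}$ are independent, so we may exchange $Y_Z$ and $Y'_Z$. This gives $T_1(J,J')=T_2(\tilde J,\tilde J')$, where $(\tilde J,\tilde J')$ is obtained by exchanging $J\cap Z$ and $J'\cap Z$. This operation is an involution which preserves $J\cup J'$ and $|J|+|J'|$. So these pairs contribute equally to the two sums.

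Suppose now that $Z$ meets $O$. A path from $\gamma$ to $O$ with steps at most $R$ has a site whose distance to $\gamma$ lies in $((t-1)R,tR]$, for each $t=1,\dots,s$. Hence $|J|+|J'|\ge s$. There are at most $(2V)^j$ pairs with $|J|+|J'|=j$. By \eqref{IJ} and \eqref{small}, these pairs contribute to each sum at most
\[\theta^{|\gamma|}\sum_{j\ge s}(2V\theta)^j\le\theta^{|\gamma|}\theta^{s/2}=\theta^{|\gamma|}\bar q^{\,k}\]
in absolute value.
\end{prooft}

\begin{Rk}\label{Rkold}
Let $W=[0,1)^d$ and let $\rho p$ be bounded. An exceedance in a cluster of two or more cells has a companion within $R$ sub-cubes, or at a distance in $(R,L]$. The conditional mean number of such exceedances is at most $2G_2$ in the first case, and is $O(N^{-1})$ in the second by Condition 1. So Theorem \ref{Th1} gives back the Poisson estimate \eqref{old}, with the mean computed conditionally on $A$.

If independence is assumed only for the maxima $M_i$ of $f$ over the sub-cubes, as in \cite{Ch}, the proof applies unchanged with $\ind_{M_i>v}\delta_{M_i}$ in place of $X_i$ and $Y_i$. Passing from sub-cubes to cells then costs $O(G_2)$, as in \cite[Lemma 1]{Ch}.
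\end{Rk}

\subsection{Independent input and proof of Theorem \ref{Th2}}

The error $\varepsilon$ in the previous proof grows with the window. To obtain \eqref{GNZ} with $\varepsilon=0$, we need every cluster to be erasable by a local resampling, whatever surrounds it. We achieve this by enlarging the set of marked sites. The enlargement is related to the ``dangerous'' events of Beck \cite{Be} and to the resampling sets of Guo, Jerrum and Liu \cite{GJL}.

Let $T=\{0\}^{(R)}$ and $\Delta=(4R+1)^d$. Conditional probabilities given some of the $\omega_i$ are defined everywhere, by integrating over the other variables.

\begin{Le}\label{regular}
There is a measurable set $B^*\supset B$ such that $q_*:=\PP(\omega_T\in B^*)\le c\,q_B$ and
\begin{equation}\label{reg}
\PP(\omega_T\in B^*\mid\omega_U=x_U)\le\frac1{4\Delta}\qquad\text{for all }x\notin B^*\text{ and all }U\subset T.
\end{equation}
\end{Le}

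Call a site $i$ \emph{bad} if $(\omega_{i+j})_{j\in T}\in B^*$. In this subsection, $\gamma$ ranges over the finite non-empty $4R$-connected subsets of $\ZZ^d$, and $n_\gamma=|\gamma^{(4R)}|$. Given $\gamma$, we call the variable $\omega_j$ \emph{inner} if $j\in\gamma^{(R)}$, and \emph{outer} if $j\notin\gamma^{(3R)}$. We use the following notation.
\begin{itemize}
\item $\mu_\gamma$ is the law of the inner variables, restricted to the event that all the sites of $\gamma$ are bad. Its mass satisfies $|\mu_\gamma|\le q_*^{\lceil|\gamma|/\Delta\rceil}$, because sites at mutual distances greater than $2R$ are bad independently.
\item $u_\gamma(y)$ is the probability that no site of $\gamma^{(4R)}\setminus\gamma$ is bad, given the outer variables and given that the inner variables equal $y$. Its mean is $\bar u_\gamma(y)$.
\item $\cV_\gamma$ is the event that no site of $\gamma^{(4R)}$ is bad, and $\pi_\gamma$ is its probability given the outer variables.
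\item $r_\gamma(y)=u_\gamma(y)\ind_{\cV_\gamma}/\pi_\gamma$, with the value $0$ if $\pi_\gamma=0$.
\end{itemize}

\begin{Le}\label{erase}
Assume that $q_*\le1/(4\Delta)$. For every $\gamma$ and $y$, the conditional mean of $r_\gamma(y)$ given the outer variables is $u_\gamma(y)$. Moreover,
\[\EE|r_\gamma(y)-\bar u_\gamma(y)|\le6n_\gamma q_*,\qquad\Var r_\gamma(y)\le2n_\gamma4^{n_\gamma}q_*\,\bar u_\gamma(y).\]
\end{Le}

\begin{prooft}{Theorem \ref{Th2}}
Let $S=\sum_{i\in\Lambda}X_i$. If $q_B$ exceeds a fixed positive constant, the bound is trivial for $c$ large, and $\nu=\PP(S\in\cdot,\,S\ne0)$ gives the right intensity measure. So we may assume that $q_*$ is as small as we wish in terms of $d$ and $R$. The bound on $|\mu_\gamma|$ then shows that all the $4R$-connected components of bad sites are almost surely finite. Let $\cE_\gamma$ be the event that $\gamma$ is one of them.

\textbf{Step 1: the point process.} For $\gamma$ meeting $\Lambda$ and $\alpha=\alpha(\gamma)$, define the class of $\gamma$ as $\mathfrak c=(\gamma-\alpha,\ (\gamma\cap\Lambda)-\alpha)$. A class contains $m_{\mathfrak c}\le|\Lambda|$ sets, which are translates of each other. We identify their inner variables by translation, so that $\mu_\gamma$, $\bar u_\gamma$ and $n_\gamma$ depend only on the class. At most $c^j$ classes consist of sets of size $j$.

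Let $\xi$ have an atom at $(\mathfrak c,y)$ for each component $\gamma$ meeting $\Lambda$, where $\mathfrak c$ is its class and $y$ the value of its inner variables. On the class $\mathfrak c$, the intensity of $\xi$ is $\lambda=m_{\mathfrak c}\bar u_\gamma\mu_\gamma$. The total mass of $\lambda$ is at most $|\Lambda|$.

Marked sites are bad. So the $1$-connected component of a marked site of $\gamma$ is contained in $\gamma$, and it can be read from the inner variables. By Condition (I), $\sum_{i\in\gamma\cap\Lambda}X_i$ is a deterministic function $x(\mathfrak c,y)$, and $S=\int x\,d\xi$. Let $\nu$ be the image of $\lambda$ under $x$. Then $\CP(\nu)$ has the same intensity measure as $S$, and $\dtv(S,\CP(\nu))\le\dtv(\xi,\Pi_\lambda)$.

\textbf{Step 2: an exact identity.} Let $\xi^\gamma$ be built like $\xi$, but from the bad sites outside $\gamma^{(4R)}$ only. It is a function of the outer variables. On $\cE_\gamma$ it equals $\xi$ minus the atom of $\gamma$, and on $\cV_\gamma$ it equals $\xi$. Integrating over the variables that are not outer, we see that the contribution of $\gamma$ to $\EE\int F(a,\xi-\delta_a)\xi(da)$ is
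\[\EE\int u_\gamma(y)F((\mathfrak c,y),\xi^\gamma)\,\mu_\gamma(dy)=\EE\int r_\gamma(y)F((\mathfrak c,y),\xi)\,\mu_\gamma(dy).\]
The equality uses the first assertion of Lemma \ref{erase} and the fact that $r_\gamma$ vanishes outside $\cV_\gamma$. If $\bar u_\gamma(y)=0$, then $r_\gamma(y)=0$ almost surely. Thus \eqref{GNZ} holds with $\varepsilon=0$ and
\[\varrho(\mathfrak c,y)=\frac1{m_{\mathfrak c}\bar u_\gamma(y)}\sum_{\gamma'\in\mathfrak c}r_{\gamma'}(y).\]

\textbf{Step 3: concentration.} We have $\EE\varrho=1$. The variable $r_\gamma(y)$ depends only on the $\omega_j$ with $j\in\gamma^{(5R)}$. It is therefore correlated with at most $|\gamma^{(5R)}|^2$ variables of its class. In the sums below, $\gamma$ stands for any member of $\mathfrak c$. Lemma \ref{erase} gives
\begin{align*}
\EE\|\varrho-1\|_{L^2(\lambda)}^2&\le\sum_{\mathfrak c}|\gamma^{(5R)}|^2\cdot2n_\gamma4^{n_\gamma}q_*\,|\mu_\gamma|\le q_*\sum_{j\ge1}c^jq_*^{\lceil j/\Delta\rceil}\le c\,q_*^2,\\
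\EE\|\varrho-1\|_{L^1(\lambda)}&\le\sum_{\mathfrak c}m_{\mathfrak c}\cdot6n_\gamma q_*\,|\mu_\gamma|\le c\,|\Lambda|q_*^2.
\end{align*}
Since $q_*\le c\,q_B$, Proposition \ref{Stein} completes the proof.
\end{prooft}

We now prove the two lemmas.

\begin{prooft}{Lemma \ref{regular}}
Let $m=|T|$ and $\delta=2^{-m}/(4\Delta)$. For $U\subset T$, put
\[b_U(x)=\PP(\omega_T\in B\mid\omega_U=x_U),\qquad t_U=\tfrac12\delta^{m-|U|},\qquad B^*=\bigcup_{U\subset T}\{b_U>t_U\}.\]
The term $U=T$ of this union is $B$. By Markov's inequality, $q_*\le2^{m+1}\delta^{-m}q_B$.

Fix $x\notin B^*$ and $U\subset T$, and condition on $\omega_U=x_U$. If $U'\subset U$, the event $\{b_{U'}>t_{U'}\}$ does not occur. If $U'\not\subset U$, then by independence the conditional mean of $b_{U'}$ is
\[b_{U\cap U'}(x)\le t_{U\cap U'}\le\delta\,t_{U'}.\]
So this event has conditional probability at most $\delta$. Summing over $U'$ gives \eqref{reg}.
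\end{prooft}

\begin{prooft}{Lemma \ref{erase}}
We drop the index $\gamma$ and the argument $y$. We use the Lov\'asz local lemma in the following form (\cite[Lemma 5.1.1]{AS} with all weights equal to $1/(2\Delta)$). Suppose that each of at most $n$ events has probability at most $1/(4\Delta)$, and is independent of the family of all the others except at most $\Delta$. Then none of them occurs with probability at least $2^{-n}$.

Fix the outer variables, and suppose that $\pi>0$ or $u>0$. Then some configuration with these outer variables has no bad site in $\gamma^{(4R)}\setminus\gamma$. By \eqref{reg}, each of these sites is bad with conditional probability at most $1/(4\Delta)$. The sites of $\gamma$ do not depend on the outer variables, so they are bad with conditional probability $q_*\le1/(4\Delta)$. The local lemma gives $\pi\ge2^{-n}$. Conditioning on the inner variables instead, the same argument shows that $\bar u\ge2^{-n}$ whenever $\bar u>0$.

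In particular, $u=0$ when $\pi=0$, which proves the first assertion. Given the outer variables, we also obtain
\[\EE[\,|r-u|\mid\text{outer}]\le2(1-\pi),\qquad\EE[(r-u)^2\mid\text{outer}]\le2^n(1-\pi).\]
Let $u^0$ be the probability that no site of $\gamma^{(2R)}\setminus\gamma$ is bad, given that the inner variables equal $y$. These sites do not depend on the outer variables, and the sites of $\gamma^{(4R)}\setminus\gamma^{(2R)}$ do not depend on the inner ones. Therefore
\[0\le u^0-u\le\PP\big(\text{some site of }\gamma^{(4R)}\setminus\gamma^{(2R)}\text{ is bad}\mid\text{outer}\big)\le1-\pi.\]
Since $\EE(1-\pi)\le nq_*$, we get $\EE|r-u^0|\le3nq_*$ and $\EE(r-u^0)^2\le(2^n+1)nq_*$. As $u^0$ is a constant, the first inequality gives $\EE|r-\bar u|\le6nq_*$. The second gives the variance bound, because either $\bar u\ge2^{-n}$ or $r=0$ almost surely.
\end{prooft}

\section{Extreme values of Poisson-Voronoi and Poisson-Delaunay tessellations}\label{sec3}

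In this section $W=[0,1)^d$, and $\mm$ is generated by a stationary Poisson process $\eta$ whose intensity $\beta$ is chosen so that $\mm$ has intensity $1$. The nucleus of a Voronoi cell is its generator, and the nucleus of a Delaunay cell is its circumcentre. We write $B(x,r)$ for a closed ball and $\kappa_d$ for the volume of the unit ball.

\subsection{Upper bound for an arbitrary characteristic}

Let $\ell$ be the side of the sub-cubes and $r_0=\lceil2\sqrt d\rceil+1$. As in \cite{AB,Ch}, long-range dependence is controlled by the \emph{void} sub-cubes, those which contain no point of $\eta$. Here we mark their neighbourhoods instead of conditioning them away.

\begin{Le}\label{geom}
For every $f$ and $v$, Condition (I) holds with $R=2r_0$ and $q_B\le\ell^dp+(2r_0+1)^de^{-\beta\ell^d}$.
\end{Le}

\begin{prooft}{Lemma \ref{geom}}
Let $\omega_i$ be the restriction of $\eta$ to the sub-cube $i$, translated by $-\ell i$. Call a closed ball \emph{empty} if its interior contains no point of $\eta$.

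Suppose that a union $G$ of sub-cubes covers every empty ball meeting the sub-cube $i$. Then the cells with nucleus in $i$ are given by the following \emph{local rule} on $G$.
\begin{itemize}
\item In the Voronoi case, compute the cells of the points of $i$ from $\eta\cap G$. This is correct because each neighbour of a nucleus lies with it on the boundary of an empty ball.
\item In the Delaunay case, take the simplices spanned by $\eta\cap G$ whose circumball is empty, contained in $G$ and centred in $i$.
\end{itemize}

Call a ball \emph{large} if its radius is at least $2\sqrt d\,\ell$. Any other ball meeting the sub-cube $i$ is covered by $\{i\}^{(R)}$. Each point of a large empty ball lies in an empty ball of radius exactly $2\sqrt d\,\ell$, and the sub-cube containing the centre of the latter is void. So every sub-cube that meets a large empty ball is within distance $r_0$ of a void one.

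We mark $i$ if there is a void sub-cube within distance $r_0$ of $i$, or if the local rule on $\{i\}^{(R)}$ produces an exceedance with nucleus in $i$. This depends only on $(\omega_{i+j})_{|j|\le R}$. When the first alternative fails, no large empty ball meets $i$ and the local rule is correct. Hence $X_i=0$ if $i$ is not marked, and $q_B\le q+(2r_0+1)^de^{-\beta\ell^d}$, where $q\le\ell^dp$.

Finally, let $i$ be marked, with finite component $i+K$. The sub-cubes meeting a given large empty ball are all marked and form a $1$-connected set. So $i+K^{(R)}$ covers every empty ball meeting $i$, and the local rule on this set defines $\phi_K$.
\end{prooft}

\begin{prooft}{Theorem \ref{Th3}(i)}
Let $\ell_0^d=\max(1,\beta^{-1})\log(e/p)$. If $\rho<\ell_0^d$, take $\nu=\PP(S_\rho\in\cdot,\,S_\rho\ne0)$. Comparing a Bernoulli variable with a Poisson variable of the same mean gives
\[\dtv(S_\rho,\CP(\nu))\le\PP(S_\rho\ne0)^2\le\rho p\min(1,\rho p)\le\ell_0^d\,p\min(1,\rho p).\]
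Otherwise take $n=\lfloor\rho^{1/d}/\ell_0\rfloor$, so that $\ell_0\le\ell\le2\ell_0$. By Lemma \ref{geom}, $q_B\le c\,\ell^dp\le c\,p\log(e/p)$ and $Nq_B\le c\,\rho p$. The claim follows from Theorem \ref{Th2}.
\end{prooft}

\begin{Rk}
Take instead $\ell^d$ of the order of a large multiple of $\log\rho$, and let $A$ be the event that no sub-cube of $\Lambda^{(r_0)}$ is void. Then $\PP(A^c)=O(\rho^{-3})$, and the $\omega_i$ remain independent given $A$. By the proof of Lemma \ref{geom}, Condition 1 holds with $R=4r_0$. So when $\rho p$ is bounded, Theorem \ref{Th1}(i) approximates $\Phi_\rho$, positions included, by the explicit law $\CP(\tilde\nu_2)$ with error $O(\log\rho/\rho)$. This holds for every $f$, including the two examples of \cite{Ch} whose extremal index is less than $1$.
\end{Rk}

\subsection{Lower bound for the inradius}

Let $\mm$ be the Poisson-Voronoi tessellation, so that $\beta=1$. Let $r(C)$ be the radius of the largest ball centred at $z(C)$ and contained in $C$. Then $2r(C)$ is the distance from $z(C)$ to the nearest other point of $\eta$, and $\exp(-\kappa_d(2r(\mathcal C))^d)$ is uniform on $(0,1)$. We take
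\[f(C)=\big|\exp(-\kappa_d(2r(C))^d)-\tfrac12\big|,\qquad v=\tfrac12(1-p).\]
Define $a$ and $b$ by $e^{-\kappa_da^d}=p/2$ and $e^{-\kappa_db^d}=1-p/2$, so that $p/2\le\kappa_db^d\le p$. A point of $\eta$ is \emph{isolated} if no other point lies within distance $a$, and \emph{paired} if another point lies within distance $b$. Almost surely, the exceedances are exactly the cells of the isolated and paired points.

Let $U_1$ and $U_2$ be the numbers of isolated and paired points in $\WW$. Both have mean $m=\rho p/2$. The idea is that an isolated point excludes paired points from a volume $\log(2/p)$, whereas a compound Poisson law cannot produce negative correlation.

For a functional $F$, write $D_xF(\chi)=F(\chi+\delta_x)-F(\chi)$. Let $\eta_t$ be obtained by keeping each point of $\eta$ with probability $t$ and adding an independent Poisson process $\eta'$ of intensity $1-t$. We use three facts from \cite[Chapters 18 and 20]{LP}.
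\begin{itemize}
\item Bounded increasing functionals of a Poisson process have non-negative covariance.
\item The Poincar\'e inequality $\Var F(\eta)\le\int\EE(D_xF(\eta))^2dx$ holds for square-integrable $F$.
\item For square-integrable $F,G$ with square-integrable differences,
\begin{equation}\label{cov}
\Cov(F(\eta),G(\eta))=\int_0^1\!\int_{\RR^d}\EE\big[D_xF(\eta)\,D_xG(\eta_t)\big]\,dx\,dt.
\end{equation}
\end{itemize}

\begin{prooft}{Theorem \ref{Th3}(ii)}
Throughout, $p$ is small in terms of $d$, and $\rho\ge\log(1/p)$.

\textbf{Step 1: variances.} Isolated points are more than $a$ apart. For $|y|>a$, the union $B(0,a)\cup B(y,a)$ has volume at least $\frac32\kappa_da^d$. By the Mecke formula,
\[\Var U_1\le m+\rho\,2^d\kappa_da^d(p/2)^{3/2}\le2m.\]
Since $0\le D_xU_2(\chi)\le2\chi(B(x,b))$, and $D_xU_2=0$ unless $x$ is within distance $b$ of $\WW$, the Poincar\'e inequality gives $\Var U_2\le c\,m$.

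\textbf{Step 2: test functions.} Let $\sigma=c_1\sqrt{1+m}$, where $c_1=c_1(d)\ge2$ is chosen below. Put
\[g(u)=\max\big(-1,\min(1,(u-m)/\sigma)\big),\qquad F=g(U_1),\qquad G=g(U_2).\]
The variables $U_1$ and $U_2$ are the masses that $S_\rho$ gives to two fixed sets. Under any law $\CP(\nu)$, these masses are increasing functionals of a Poisson process, so the covariance corresponding to $\Cov(F,G)$ is non-negative. Since $|g|\le1$, it follows that
\begin{equation}\label{low}
6\,\dtv(S_\rho,\CP(\nu))\ge-\Cov(F,G).
\end{equation}

We have $0\le D_xG(\chi)\le2\chi(B(x,b))/\sigma$. Also $D_xF(\eta)\le1/\sigma$, and $D_xF(\eta)$ can be positive only if $x\in\WW$ and $\eta(B(x,a))=0$. In that case the points of $\eta_t$ in $B(x,b)$ all come from $\eta'$. So the positive part of the product in \eqref{cov} contributes at most
\begin{equation}\label{pos}
\sigma^{-2}\rho\cdot\frac p2\cdot2\kappa_db^d\le\sigma^{-2}\rho p^2.
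\end{equation}

\textbf{Step 3: the negative part.} Let $\mathcal T$ be the event that $U_1(\eta)$ and $U_2(\eta_t)$ both lie within $\sigma-1$ of $m$. Fix $x\in\WW$. Suppose that $\mathcal T$ occurs, that $\eta$ has an isolated point $y\in\WW\cap B(x,a)$, and that $\eta'$ has exactly one point $y'$ in $B(x,b)$. Adding $x$ then decreases $U_1(\eta)$ and increases $U_2(\eta_t)$. Hence $D_xF(\eta)D_xG(\eta_t)\le-\sigma^{-2}$.

There are at most $3^d$ isolated points in $B(x,a)$. By the Mecke formula, the event just described has probability at least
\begin{equation}\label{neg}
3^{-d}\int_{\WW\cap B(x,a)}\int_{B(x,b)}\frac p2\,(1-t)\,e^{-(1-t)\kappa_db^d}\,\PP(\hat{\mathcal T})\,dy'\,dy.
\end{equation}
Here $\hat{\mathcal T}$ is the event $\mathcal T$ for modified configurations $\hat\eta$ and $\hat\eta_t$. These are obtained by replacing the points of $\eta$ in $B(y,a)$ with $y$, and the points of $\eta'$ in $B(x,b)$ with $y'$.

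We bound the effect of this modification. For $U_1$, only the points in $B(y,2a)$ are affected, so $|U_1(\hat\eta)-U_1(\eta)|\le5^d$. The count $U_2$ increases by at most $2+\eta_t(B(y,b))+\eta_t(B(y',b))$. It decreases by at most the number of paired points of $\eta_t$ in $B(y,3a)$, whose mean is $3^d\kappa_da^dp/2\le1$. Thus $\EE|U_2(\hat\eta_t)-U_2(\eta_t)|\le5$. By Step 1 and Markov's inequality,
\[\PP(\hat{\mathcal T}^c)\le\frac{c\sqrt m+5^d+5}{\sigma-1}\le\frac12\]
once $c_1$ is large enough.

Since $\rho\ge\log(1/p)$, the side of $\WW$ is at least $c\,a$. So $\WW\cap B(x,a)$ has volume at least $c\log(1/p)$, and \eqref{neg} is at least $c(1-t)p^2\log(1/p)$. Integrating over $x\in\WW$ and over $t$, and using \eqref{cov} and \eqref{pos}, we obtain
\[-\Cov(F,G)\ge\sigma^{-2}\rho p^2\big(c\log(1/p)-1\big).\]
Finally, $\sigma^{-2}\rho p\ge c\min(1,\rho p)$. For $p$ small enough, the claim follows from \eqref{low}.
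\end{prooft}

\end{document}
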